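\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\EB}{d_{EB}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PPS}{PPS}
\DeclareMathOperator{\Latt}{Latt}
\DeclareMathOperator{\Iso}{Isom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
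\DeclareMathOperator{\dv}{div}

\title{Euclidean distortion and universality of the spaces\\ of lattices and periodic point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
Periodic point sets of equal density can be compared by the bottleneck distance, taken either in place or up to isometry. We determine which spaces defined by bounds on the packing radius, the covering radius and the cardinality of the motif embed into Hilbert space. The space of all lattices in $\R^d$ of a given density is bi-Lipschitz equivalent to an ultrametric space, and its Euclidean distortion has order exactly $\sqrt d$. Sets with at most $N$ motif points admit a bi-Lipschitz embedding with distortion polynomial in $N$, without any condition on the radii. If the motif is unrestricted, every nonempty space defined by strict bounds on the two radii contains all separable metric spaces coarsely, and so does not coarsely embed into any reflexive Banach space. This answers both parts of a question of Garber, Virk and Zava.
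\end{abstract}

\section{Introduction}

A map from a family of geometric objects into Hilbert space makes linear methods available for those objects, and its value depends on how well it preserves distances. For periodic point sets, the usual model of crystals, a natural distance is the least maximal displacement of a bijection. This is the bottleneck distance. Minimizing it over isometries gives the Euclidean bottleneck distance.

Garber, Virk and Zava \cite{GVZ} studied the embedding problem for these distances at fixed density. They proved that periodic point sets do not coarsely embed into a uniformly convex Banach space when \emph{one} of the packing and covering radii is suitably bounded. They also showed that several smaller spaces have finite diameter, so that a constant map embeds them coarsely. Two cases remained open \cite[Question 2.16]{GVZ}: the space of all lattices, and the space of periodic point sets with \emph{both} radii bounded.

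Our \textbf{main results} settle these cases and complete the classification. Unless stated otherwise, they hold for both distances.

\begin{enumerate}
\item \emph{Lattices.} The space of lattices in $\R^d$ of density $\kappa$ is an ultrametric space up to a factor $4\sqrt d$. It embeds into Hilbert space with this distortion, and the order $\sqrt d$ is optimal (Theorem \ref{theo:lattices}).
\item \emph{Bi-Lipschitz embeddability.} Periodic point sets of density $\kappa$ with at most $N$ motif points embed into Hilbert space with distortion polynomial in $N$ (Theorem \ref{theo:motif}). For the bottleneck distance with both radii bounded, the optimal distortion has order exactly $\sqrt N$ (Theorem \ref{theo:sharp}).
\item \emph{Universality.} Whenever strict bounds on the two radii are satisfied by some periodic point set, the space they define contains every finite metric space isometrically and every separable metric space coarsely (Theorem \ref{theo:universal}).
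\end{enumerate}

Thus embeddability is decided by the motif alone (Corollary \ref{cor:dichotomy}). Hilbert spaces are not assumed to be separable in this paper, and for $d\geq2$ this is unavoidable (Remark \ref{rem:separable}). Table \ref{table} compares our statements with those of \cite{GVZ}.

\textbf{Related work.}
Duneau and Oguey \cite{DunOgu} proved that lattices of equal density are at finite bottleneck distance. The use of the marriage theorem in such problems goes back to Laczkovich \cite{Lac}. Sodin and Tsirelson \cite{SodTsi} related bounded transport to vector fields with prescribed divergence. Their point of view, together with Moser's flow \cite{Mos}, underlies Theorem \ref{theo:sharp}.

Persistence diagrams exhibit a similar dichotomy. Diagrams of bounded cardinality embed into Hilbert space \cite{MitVir,BatGar}, while arbitrary finite diagrams do not \cite{BubWag,MitVir}. See \cite{MMV} for recent developments and \cite{Zav} for the Gromov--Hausdorff space. Bi-Lipschitz embeddings are also known for unordered tuples \cite{Alm} and for flat orbifolds \cite{EB}. These results apply to periodic sets with one fixed lattice of periods. Here the lattice varies and may degenerate, and two nearby sets may have different lattices of periods.

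We borrow several devices. Filtrations of a lattice by scale appear in the work of Haviv and Regev on flat tori \cite{HavReg}. Our lower bound for lattices rests on the quotients of the Hamming cube introduced by Khot and Naor \cite{KhoNao}. Section \ref{sec:bilip} uses Almgren's idea of sorting projections \cite{Alm} and the max filters of Cahill, Iverson, Mixon and Packer \cite{CIMP}. As in \cite{GVZ}, metric spaces are encoded by their Fr\'echet--Kuratowski coordinates.

\textbf{Structure of the paper.} Section \ref{sec:defs} contains the definitions, two transport lemmas and the statements of the results. Lattices are treated in Section \ref{sec:lattices}, bounded motifs in Section \ref{sec:bilip}, and universality in Section \ref{sec:universal}. Appendix \ref{appendix} proves a lemma on quotients by permutation groups.

\subsection*{Notation}

We write $|x|$ for the Euclidean norm, $e_1,\dots,e_d$ for the standard basis, and $A_t=A+\overline{B(0,t)}$. The dual of a lattice $\Lambda$ is $\Lambda^*=\{\xi\mid\ip\xi\Lambda\subseteq\Z\}$. Lebesgue measure on a subspace $V$ is $\Vol_V$; on the zero subspace it is the unit mass.

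\section{Definitions, basic tools, and statements of main results}\label{sec:defs}

\subsection{Spaces of periodic point sets}

A \emph{periodic point set} is a set $X=\Lambda+P$, where $\Lambda\leq\R^d$ is a lattice of full rank and the \emph{motif} $P$ is a nonempty finite set of points that are distinct modulo $\Lambda$. Its \emph{density} is $|P|/\det\Lambda$. Its \emph{packing radius} $p(X)$ is half the least distance between distinct points, and its \emph{covering radius} is $c(X)=\sup_y\dist(y,X)$.

Let $\kappa>0$, $0\leq r<\infty$, $0<R\leq\infty$ and $N\in\{1,2,\dots,\infty\}$. We denote by $\PPS_r^R(\R^d,\kappa;N)$ the family of periodic point sets of density $\kappa$ that satisfy $p(X)>r$ and $c(X)<R$ and have a motif with at most $N$ points. The vacuous parameters $r=0$, $R=\infty$ and $N=\infty$ are omitted, which recovers the notation of \cite{GVZ}. The lattices of density $\kappa$ form the family $\Latt(\R^d,\kappa)$.

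The \emph{bottleneck} and \emph{Euclidean bottleneck} distances are
$$d_B(X,Y)=\inf_{f\colon X\to Y\text{ bijection}}\ \sup_{x\in X}|x-f(x)|,\qquad \EB(X,Y)=\inf_{\psi\in\Iso(\R^d)}d_B(X,\psi Y).$$
The symbol $d_*$ stands for either of them. We allow pseudo-metrics throughout.

The \emph{Euclidean distortion} $c_2(M,\varrho)$ is the infimum of those $D\geq1$ for which some map $F$ into a Hilbert space satisfies $\varrho(x,y)\leq\|F(x)-F(y)\|\leq D\varrho(x,y)$. A map is a \emph{coarse embedding} if distances between images lie between $\rho_-(\varrho)$ and $\rho_+(\varrho)$, for nondecreasing functions $\rho_\pm\colon\R_{\geq0}\to\R_{\geq0}$ that tend to infinity.

\subsection{Transport of measures}

For locally finite measures on $\R^d$, write $\mu\sim_t\nu$ if $\mu(A)\leq\nu(A_t)$ and $\nu(A)\leq\mu(A_t)$ for every compact $A$. This holds if $\mu$ and $\nu$ have a coupling supported on $\{|x-y|\leq t\}$. Moreover, $\mu\sim_s\mu'$ and $\mu'\sim_t\mu''$ imply $\mu\sim_{s+t}\mu''$. Let $\mu_X$ be the counting measure of $X$.

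\begin{lemma}\label{lem:hall}
If periodic point sets satisfy $\mu_X\sim_t\mu_Y$, then $d_B(X,Y)\leq t$.
\end{lemma}
\begin{proof}
Join $x\in X$ to $y\in Y$ when $|x-y|\leq t$. This bipartite graph is locally finite and satisfies Hall's condition on both sides. The marriage theorem \cite{Hall} gives injections along edges in both directions. The Cantor--Bernstein construction combines them into a bijection along edges.
\end{proof}

\begin{lemma}\label{lem:smear}
Let $X=\Lambda+P$, and let $V$ be a subspace in which $\Lambda\cap V$ is a lattice with a Borel fundamental domain contained in $\overline{B(0,\rho)}$. Let $\pi$ be the orthogonal projection onto $W=V^\perp$, and put
$$\mu_X^W=\frac1{\det(\Lambda\cap V)}\sum_{p\in P}\sum_{\gamma\in\pi\Lambda}\delta_{\pi p+\gamma}.$$
Then $\mu_X^W$ has the same mean density as $X$, and $\mu_X\sim_\rho\mu_X^W\otimes\Vol_V$.

Suppose that $Y$ satisfies the same hypothesis with the same $V$ and $\rho$. If $\mu_X^W$ and $\mu_Y^W$ have a coupling supported on $\{|x-y|\leq t\}$, then $d_B(X,Y)\leq2\rho+t$.
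\end{lemma}
\begin{proof}
The assertion on densities follows from $\det\Lambda=\det(\Lambda\cap V)\det(\pi\Lambda)$. Spreading the mass of each $x\in X$ uniformly over the translate by $x$ of the fundamental domain produces $\mu_X^W\otimes\Vol_V$. The last assertion now follows from Lemma \ref{lem:hall}.
\end{proof}

Taking $V=\R^d$ shows in particular that $d_B$ is finite on $\PPS(\R^d,\kappa)$.

\subsection{Main results}

We begin with lattices. The following theorem is proved in Section \ref{sec:lattices}.

\begin{theorem}\label{theo:lattices}
There is a pseudo-ultrametric $u_*$ on $\Latt(\R^d,\kappa)$ with $\frac14u_*\leq d_*\leq\sqrt d\,u_*$. Moreover,
$$\frac{\sqrt{d-1}}{200}\leq c_2(\Latt(\R^d,\kappa),d_*)\leq4\sqrt d.$$
\end{theorem}

The next two theorems are proved in Section \ref{sec:bilip}.

\begin{theorem}\label{theo:motif}
There is a constant $C(d)$ such that, for every $\kappa$ and every finite $N$,
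$$\tfrac12\sqrt{N-1}\leq c_2(\PPS(\R^d,\kappa;N),d_*)\leq(2N)^{C(d)}.$$
\end{theorem}

This includes the sets with a unit cell of diameter at most $S$, because for them $|P|\leq\kappa S^d$.

\begin{theorem}\label{theo:sharp}
Let $r>0$ and $R<\infty$ be such that $\PPS_r^R(\R^d,\kappa)\neq\emptyset$. There are constants $c,C>0$, depending on $d,\kappa,r,R$, such that for all sufficiently large $N$
$$c\sqrt N\leq c_2(\PPS_r^R(\R^d,\kappa;N),d_B)\leq C\sqrt N.$$
The lower bound also holds for $\EB$.
\end{theorem}

The last theorem, proved in Section \ref{sec:universal}, covers the whole range of $r$ and $R$.

\begin{theorem}\label{theo:universal}
Suppose that $\PPS_r^R(\R^d,\kappa)\neq\emptyset$.
\begin{enumerate}
\item[(a)] Every finite metric space embeds isometrically into $(\PPS_r^R(\R^d,\kappa),d_*)$.
\item[(b)] For every separable metric space $(M,\varrho)$ and every $\varepsilon>0$, there is a map $z\mapsto X_z$ from $M$ to $\PPS_r^R(\R^d,\kappa)$ such that
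$$|d_B(X_z,X_{z'})-\varrho(z,z')|\leq\varepsilon,\qquad \tfrac12\varrho(z,z')-\varepsilon\leq\EB(X_z,X_{z'})\leq\varrho(z,z')+\varepsilon.$$
\end{enumerate}
\end{theorem}

Kalton \cite{Kal} proved that $c_0$ does not coarsely embed into any reflexive Banach space. Combining this with Theorems \ref{theo:motif} and \ref{theo:universal}(b) gives the classification.

\begin{corollary}\label{cor:dichotomy}
For every nonempty space $(\PPS_r^R(\R^d,\kappa;N),d_*)$, the following are equivalent:
\begin{enumerate}
\item[(a)] it admits a bi-Lipschitz embedding into a Hilbert space;
\item[(b)] it admits a coarse embedding into a reflexive Banach space;
\item[(c)] $N<\infty$.
\end{enumerate}
\end{corollary}

Since uniformly convex spaces are reflexive, this strengthens \cite[Theorem 2.14]{GVZ} in both the source and the target space.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
space & result of \cite{GVZ} & this paper\\ \hline
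$\Latt(\R^d,\kappa)$ & open & bi-Lipschitz, distortion $\Theta(\sqrt d)$\\
bounded unit cells & coarse (constant map) & bi-Lipschitz\\
$\PPS(\R^d,\kappa;N)$ & coarse if $c(X)$ is also bounded & bi-Lipschitz, distortion $(2N)^{C(d)}$\\
$\PPS_r^R(\R^d,\kappa;N)$ & coarse (constant map) & bi-Lipschitz, $\Theta(\sqrt N)$ for $d_B$\\
$\PPS_r^R(\R^d,\kappa)$ & open & not coarse, for all feasible $r,R$
\end{tabular}
\caption{Embeddings into Hilbert space. The entry of \cite{GVZ} in the third row is their Theorem 2.9.}\label{table}
\end{table}

We do not determine the optimal power of $N$ outside the setting of Theorem \ref{theo:sharp}.

\begin{question}
For fixed $d$, is $c_2(\PPS(\R^d,\kappa;N),d_*)=O(\sqrt N)$?
\end{question}

\section{Lattices}\label{sec:lattices}

\subsection{The ultrametric}

The identity component $G^0$ of a closed subgroup $G\leq\R^d$ is a linear subspace. Call $G$ \emph{$s$-separated} if every point of $G\setminus G^0$ is at distance greater than $s$ from $G^0$.

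\begin{lemma}\label{lem:Gs}
For every lattice $\Lambda$ and $s>0$, there is a smallest $s$-separated closed subgroup $G_s(\Lambda)$ containing $\Lambda$. It has the form $\Lambda+V$, where $\Lambda\cap V$ is a lattice in $V$ of covering radius at most $s\sqrt d/2$.
\end{lemma}
\begin{proof}
Start with $V_0=0$. As long as some $v_{i+1}\in\Lambda$ satisfies $0<\dist(v_{i+1},V_i)\leq s$, put $V_{i+1}=V_i+\R v_{i+1}$. Let $V$ be the final subspace. It is spanned by lattice vectors, so $\Lambda+V$ is closed, and it is $s$-separated by construction. If $G\supseteq\Lambda$ is $s$-separated and $V_i\subseteq G^0$, then $v_{i+1}\in G^0$. By induction $G\supseteq\Lambda+V$.

The Gram--Schmidt vectors of $v_1,v_2,\dots$ have length at most $s$. Rounding coefficients from the last to the first therefore moves any point of $V$ by at most $s\sqrt d/2$ to a point of $\sum_i\Z v_i$.
\end{proof}

For $s'\geq s$, the group $G_{s'}(\Lambda)$ is the smallest $s'$-separated group containing $G_s(\Lambda)$. So if $G_s(\Lambda)$ and $G_s(\Lambda')$ are equal, or congruent, they remain so for larger $s$. The function $s\mapsto G_s(\Lambda)$ is increasing, takes at most $d+1$ values, and eventually equals $\R^d$.

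\begin{lemma}\label{lem:rigid}
If $d_B(\Lambda,\Lambda'+a)<s/4$ for some $a\in\R^d$, then $G_s(\Lambda)=G_s(\Lambda')$.
\end{lemma}
\begin{proof}
Write $G_s(\Lambda)=\Lambda+V$, and let $\pi$ be the projection onto $V^\perp$. For $y\in\Lambda'$, write $\pi(y+a)=\gamma(y)+e(y)$ with $\gamma(y)\in\pi\Lambda$ and $|e(y)|\leq s/4$. The vector
$$e(y+y')+e(0)-e(y)-e(y')$$
belongs to $\pi\Lambda$ and has length at most $s$, so it is zero. Hence $e-e(0)$ is a bounded homomorphism $\Lambda'\to\R^d$, and it vanishes. It follows that $\pi y=\gamma(y)-\gamma(0)\in\pi\Lambda$. Thus $\Lambda'\subseteq G_s(\Lambda)$, and $G_s(\Lambda')\subseteq G_s(\Lambda)$ by minimality. The reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lattices}, except for the lower bound on $c_2$]
Define
$$u_B(\Lambda,\Lambda')=\inf\{s\mid G_s(\Lambda)=G_s(\Lambda')\},\qquad u_{EB}(\Lambda,\Lambda')=\inf\{s\mid G_s(\Lambda)\in O(d)\,G_s(\Lambda')\}.$$
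These are pseudo-ultrametrics, and Lemma \ref{lem:rigid} gives $u_*\leq4d_*$.

If $G_s(\Lambda)=G_s(\Lambda')$, the two lattices have the same $V$, the same projection to $W=V^\perp$, and the same density. Hence $\mu_\Lambda^W=\mu_{\Lambda'}^W$. Lemma \ref{lem:smear}, applied with Voronoi cells, gives $d_B(\Lambda,\Lambda')\leq s\sqrt d$. Therefore $d_*\leq\sqrt d\,u_*$.

Let $\mathcal H$ have an orthonormal basis $(\mathbf e_G)$ indexed by closed subgroups in the case of $d_B$, and by their $O(d)$-orbits in the case of $\EB$. Send $\Lambda$ to the function $s\mapsto\sqrt s\,(\mathbf e_{G_s(\Lambda)}-\mathbf e_{\R^d})$ in $L_2((0,\infty);\mathcal H)$. The squared distance between two images is $\int_0^{u_*}2s\,ds=u_*^2$. So $c_2\leq4\sqrt d$.
\end{proof}

\begin{remark}\label{rem:separable}
For $d\geq2$ there is not even a coarse embedding of $\Latt(\R^d,\kappa)$ into a separable metric space. Let $a>s\geq\max\{1,1/\kappa\}$. The lattice $a\Z\times(\kappa a)^{-1}\Z\times\Z^{d-2}$ has $G_s=a\Z\times\R^{d-1}$. Varying $a$ gives uncountably many lattices at mutual distance at least $s/4$, and $s$ is arbitrarily large.
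\end{remark}

\subsection{The lower bound}

Put $k=d-1$. We may assume $k\geq100$, since otherwise the bound is trivial.

A Hamming ball of radius $k/10$ in $\F_2^k$ has at most $2^{0.47k}$ points. Take a maximal linear code whose nonzero words have weight greater than $k/10$, and call it $C^\perp$. By maximality the balls of radius $k/10$ around its words cover $\F_2^k$. Its dual $C$ therefore has at most $2^{0.47k}$ words. Let $\Delta(v,w)$ be the Hamming distance from $v-w$ to $C$. At most $2^{0.94k}\leq2^{k-1}$ words lie within $k/10$ of $C$, so
\begin{equation}\label{eq:average}
\E\,\Delta(v,w)\geq k/20
\end{equation}
for independent uniform $v,w\in\F_2^k$.

Choose distinct $a_1,\dots,a_k\in[1,\sqrt2)$, put $h=10\sqrt k$, and define
$$\Lambda_v=\{(a_1x_1,\dots,a_kx_k,hj)\mid x\in\Z^k,\ j\in\Z,\ (x\bmod2)-jv\in C\}.$$
These lattices have a common density. We may take it to be $\kappa$, because dilations do not affect distortion. The lattice $\Lambda_v$ depends only on $v+C$. Shifting the odd layers shows that $d_B(\Lambda_v,\Lambda_{v+e_i})\leq2$.

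The layer $K=\Lambda_v\cap\R^k$ does not depend on $v$. Its dual in $\R^k$ consists of the vectors $(n_i/2a_i)_i$ with $n\in\Z^k$ and $n\bmod2\in C^\perp$. Such a vector has squared length greater than $10/8$ if some $n_i$ is odd. It follows that
\begin{equation}\label{eq:short}
K^*\cap\overline{B(0,1)}=\{0\}\cup\{\pm e_i/a_i\mid i\leq k\}.
\end{equation}

\begin{claim}\label{claim:code}
$\Delta(v,w)\leq100\,\EB(\Lambda_v,\Lambda_w)^2$.
\end{claim}
\begin{proof}
Let $d_B(\Lambda_v,g\Lambda_w+b)<t$ with $g\in O(d)$. Since $\Delta\leq k$, we may assume $t\leq\sqrt k$. Every $y\in g\Lambda_w$ is the difference of $y+b$ and $b$, so it lies within $2t$ of $\Lambda_v$.

The values $y_d/h\bmod1$ thus form a subgroup of $\R/\Z$ contained in $[-\frac15,\frac15]$, which must be trivial. Hence $g^{-1}e_d/h\in\Lambda_w^*$. The component of this vector in $\R^k$ belongs to $K^*$, and it vanishes by \eqref{eq:short}. So $ge_d=\pm e_d$.

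Let $J$ be the set of $i\leq k$ with $e_i/a_i\in(g\Lambda_w)^*$. For $i\in J$ we have $g^{-1}e_i/a_i\in K^*$. Since the $a_i$ are distinct, \eqref{eq:short} gives $ge_i=\pm e_i$. Every $y\in g\Lambda_w$ satisfies
$$\sum_{i\leq k}\bigl(1-\cos(2\pi y_i/a_i)\bigr)\leq2\pi^2(2t)^2.$$
The mean of the $i$th cosine over $g\Lambda_w$ is $1$ for $i\in J$ and $0$ otherwise. Therefore $k-|J|\leq8\pi^2t^2$.

Finally, regard $w$ as a $0$--$1$ vector and take $y=g(a_1w_1,\dots,a_kw_k,h)$. It is within $2t$ of a point $(a_1x_1,\dots,a_kx_k,\pm h)$ with $(x\bmod2)\in v+C$. For $i\in J$ we have $y_i=\pm a_iw_i$, so $x_i\not\equiv w_i\pmod2$ for at most $4t^2$ indices $i\in J$. Hence $\Delta(v,w)\leq(8\pi^2+4)t^2\leq100t^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{theo:lattices}]
We follow Khot and Naor \cite{KhoNao}. Consider a noncontracting $D$-Lipschitz map into Hilbert space, and let $F(v)$ be the image of $\Lambda_v$. The function $F$ is $C$-invariant, so its Walsh coefficients $\hat F(S)$ vanish for $S\notin C^\perp$. Thus
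$$\E\|F(v)-F(w)\|^2=2\sum_{S\neq0}\|\hat F(S)\|^2\leq\frac{20}k\sum_S|S|\,\|\hat F(S)\|^2=\frac5k\sum_{i=1}^k\E\|F(v+e_i)-F(v)\|^2\leq20D^2.$$
By \eqref{eq:average} and Claim \ref{claim:code}, the left side is at least $k/2000$. Hence $D\geq\sqrt k/200$.
\end{proof}

\section{Bi-Lipschitz embeddings}\label{sec:bilip}

Write $\PN=\PPS(\R^d,\kappa;N)$. We call a quantity \emph{polynomial} if it is at most $(2N)^C$ with $C$ depending only on $d$. For $X\in\PN$, let $\Lambda_X$ be the lattice of all translations preserving $X$, and let $L_X=\Lambda_X^*$. The set $X$ is a union of at most $N$ cosets of $\Lambda_X$.

\subsection{Dual lattices}

A basis $\xi_1,\dots,\xi_d$ of a lattice $L$ is \emph{reduced} (in the sense of Minkowski) if each $\xi_l$ is a shortest vector such that $\xi_1,\dots,\xi_l$ extends to a basis. Then $|\xi_1|\leq\dots\leq|\xi_d|$, and $|\ip{\xi_i}{\xi_l}|\leq|\xi_i|^2/2$ for $i<l$. By a theorem of Minkowski, $\prod_l|\xi_l|\leq D\det L$ for an integer $D=D(d)$; see \cite{Sie}.

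\begin{lemma}\label{lem:reduced}
Let $v_1,\dots,v_d$ be the basis dual to a reduced basis of $L$, and let $\eta=\sum_i n_i\xi_i\in L$. Then, for every $l$,
$$|v_l|\,|\xi_l|\leq D,\qquad |n_l|\,|\xi_l|\leq D|\eta|,\qquad |\ip{\xi_l}\eta|\leq dD^2|\eta|^2.$$
\end{lemma}
\begin{proof}
Hadamard's inequality gives $|v_l|\leq\prod_{i\neq l}|\xi_i|/\det L$, which proves the first bound. The second follows from $n_l=\ip\eta{v_l}$. Since $|\ip{\xi_l}{\xi_i}|\leq|\xi_i|^2$ for all $i$ and $l$, and the $n_i$ are integers, we get $|\ip{\xi_l}\eta|\leq\sum_in_i^2|\xi_i|^2\leq dD^2|\eta|^2$.
\end{proof}

The next lemma says that nearby sets share their short dual vectors up to small denominators.

\begin{lemma}\label{lem:commens}
Let $X,Y\in\PN$ and $\xi\in L_X$. If $4N|\xi|\,d_B(X,Y)<1$, then $k\xi\in L_Y$ for some integer $1\leq k\leq2N$.
\end{lemma}
\begin{proof}
The set $\ip\xi X\bmod1$ has at most $N$ elements, so it misses an open arc of length $1/N$. Hence $\ip\xi Y\bmod1$ misses an open arc of length $1/(2N)$. It also contains a coset of the subgroup $\ip\xi{\Lambda_Y}\bmod1$. This subgroup is therefore finite, of order $k\leq2N$.
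\end{proof}

\subsection{Theorem \ref{theo:motif} for $d_B$}

Let $\Sigma_K(I)$ be the set of functions $I\to\R_{\geq0}$ with at most $K$ nonzero values. On this set the $\ell_2$- and $\ell_\infty$-distances agree up to a factor $\sqrt{2K}$. So the following proposition gives the upper bound of Theorem \ref{theo:motif} for $d_B$.

\begin{proposition}\label{prop:sparse}
There are a set $I$ with an action of $O(d)$, a polynomial quantity $K$, and an equivariant map $F\colon\PN\to\Sigma_K(I)$ such that
$$K^{-1}d_B(X,Y)\leq\|F(X)-F(Y)\|_\infty\leq Kd_B(X,Y).$$
\end{proposition}

\begin{proof}
Put $m_0=(2N)^d$, $M=N(2Nm_0)^d$ and $H=M^2$.

\emph{Step 1: the coordinates.} A \emph{frame} is an initial segment $\bxi=(\xi_1,\dots,\xi_j)$, $1\leq j\leq d$, of a reduced basis of $L_Z$ for some $Z\in\PN$. Let $\mathcal A_{\bxi}$ be the set of all such $Z$. Define the cutoff
$$\chi_{\bxi}(X)=\max\{0,\ |\xi_j|^{-1}-4N\dist(X,\mathcal A_{\bxi})\},$$
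where $\dist$ refers to $d_B$. It is $4N$-Lipschitz.

For a bounded function $f$ on $\R^d$ and $0<\alpha<1$, let $Q_\alpha(f,X)$ be the infimum of those $c$ for which $\{x\in X\mid f(x)\leq c\}$ has upper density at least $\alpha\kappa$. Densities are computed in balls centered at $0$. Bijections of bounded displacement preserve upper densities, so
\begin{equation}\label{eq:quantile}
|Q_\alpha(f,X)-Q_\alpha(f,Y)|\leq\mathrm{Lip}(f)\,d_B(X,Y),\qquad|Q_\alpha(f,X)-Q_\alpha(f',X)|\leq\|f-f'\|_\infty.
\end{equation}

Take a frame $\bxi$ with $j$ vectors, an integer $1\leq m\leq m_0$, a vector $\theta\in\{0,\dots,H\}^{2j}$, and a multiple $\alpha\in(0,1)$ of $1/(2H)$. For $0\leq l\leq j$, put
\begin{equation}\label{eq:fl}
f_l(x)=\sum_{i=1}^l\frac1{|\xi_i|}\Big(\theta_{2i-1}\cos\frac{2\pi\ip{\xi_i}x}m+\theta_{2i}\sin\frac{2\pi\ip{\xi_i}x}m\Big),
\end{equation}
and let
$$\Delta_{\bxi,m,\theta,\alpha}(X)=Q_\alpha(f_j,X)-Q_\alpha(f_{j-1},X)+2H/|\xi_j|.$$
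By \eqref{eq:quantile}, this function is $8\pi dH$-Lipschitz and takes values in $[0,4H/|\xi_j|]$.

The coordinates of $F$ are all the functions $\chi_{\bxi}$ and all the products $|\xi_j|\,\chi_{\bxi}\,\Delta_{\bxi,m,\theta,\alpha}$. Each is Lipschitz with constant $16NH+8\pi dH$. The map $F$ is equivariant for the action of $O(d)$ on frames.

\emph{Step 2: few coordinates are nonzero.} Suppose $\chi_{\bxi}(X)>0$. Choose $Z\in\mathcal A_{\bxi}$ with $4N|\xi_j|\,d_B(X,Z)<1$, and fix $l\leq j$. By Lemma \ref{lem:commens}, $k\xi_l\in L_X$ for some $k\leq2N$. We claim that
$$|\ip{\xi_l}\eta|\leq A|\eta|^2\quad\text{for all }\eta\in L_X,\qquad\text{where }A=2NdD^2.$$
This is clear if $|\eta|\geq|\xi_j|$. Otherwise $k'\eta\in L_Z$ for some $k'\leq2N$, and we apply the last bound of Lemma \ref{lem:reduced} to $k'\eta$.

So $\zeta=k\xi_l$ is a vector of $L_X$ with $|\ip\zeta\eta|\leq2NA|\eta|^2$ for all $\eta\in L_X$. Distinct vectors with this property are incongruent modulo $qL_X$, where $q=4NA+1$. Indeed, $\zeta-\zeta'=q\eta$ gives $q|\eta|^2\leq4NA|\eta|^2$. There are thus at most $2Nq^d$ possibilities for each $\xi_l$, and $F(X)$ has polynomially many nonzero coordinates.

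\emph{Step 3: a common torus.} Let $\delta>\|F(X)-F(Y)\|_\infty$. It remains to bound $d_B(X,Y)$ by a polynomial multiple of $\delta$. Take reduced bases $(\xi_l)$ of $L_X$ and $(\eta_l)$ of $L_Y$.

If $|\xi_l|<1/\delta$, then $\chi_{(\xi_1,\dots,\xi_l)}(X)>\delta$, so this cutoff is positive at $Y$. As in Step 2, $k_l\xi_l\in L_Y$ for some $k_l\leq2N$. In the same way, $|\eta_l|<1/\delta$ implies $k_l'\eta_l\in L_X$ for some $k_l'\leq2N$.

By the pigeonhole principle, there is
$$T\in\{(2ND)^{-i}\delta^{-1}\mid1\leq i\leq2d+1\}$$
such that none of the $2d$ lengths $|\xi_l|$, $|\eta_l|$ lies in $(T,2NDT]$. If $|\xi_l|\leq T$, then $|k_l\xi_l|\leq2NT$. By the second bound of Lemma \ref{lem:reduced}, the expansion of $k_l\xi_l$ involves only those $\eta_i$ with $|\eta_i|\leq T$. The same holds with the roles exchanged. So the basis vectors of length at most $T$ are $\xi_1,\dots,\xi_j$ and $\eta_1,\dots,\eta_j$ for a common $j$, and they span a common subspace $W$.

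Let $V=W^\perp$, and let $\pi$ be the projection onto $W$. The lattice $\Lambda_X\cap V$ is generated by the dual vectors $v_{j+1},\dots,v_d$, which have length at most $D/T$. The same applies to $Y$. Hence Lemma \ref{lem:smear} applies to both sets with $\rho=dD/T$, a polynomial multiple of $\delta$. If $j=0$ we are done, so assume $j\geq1$.

Put $m=k_1'\cdots k_j'\leq m_0$ and
$$\Gamma=m\,\pi\Lambda_X=\{x\in W\mid\ip{\xi_l}x\in m\Z\text{ for }l\leq j\}.$$
For $l\leq j$, the vector $m\eta_l$ lies in $L_X\cap W=\sum_{i\leq j}\Z\xi_i$. Therefore $\ip{\eta_l}\Gamma\subseteq\Z$ for $l\leq j$, which means $\Gamma\subseteq\pi\Lambda_Y$. Also $\ip{\xi_l}{\pi\Lambda_Y}\subseteq k_l^{-1}\Z$. So $\Gamma$ has index at most $(2Nm)^d$ in both $\pi\Lambda_X$ and $\pi\Lambda_Y$.

The measures $\mu_X^W$ and $\mu_Y^W$ are $\Gamma$-periodic and have equal mass per period. After normalization they define probability measures $\nu_X,\nu_Y$ on $W/\Gamma$, uniform on multisets of sizes $n_X,n_Y\leq M$. These are the asymptotic distributions of $\pi x+\Gamma$ over $X$ and over $Y$.

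\emph{Step 4: a coupling.} Define $E\colon W/\Gamma\to\R^{2j}$ by
$$E(x)=\Big(\frac1{|\xi_l|}\cos\frac{2\pi\ip{\xi_l}x}m,\ \frac1{|\xi_l|}\sin\frac{2\pi\ip{\xi_l}x}m\Big)_{l\leq j}.$$
For any $z\in\R^{2j}$, the inequality $|\ip\theta z|<\frac12\|z\|_\infty$ holds for at most a fraction $1/(H+1)$ of the vectors $\theta\in\{0,\dots,H\}^{2j}$. To see this, vary the coordinate of $\theta$ at which $|z_i|$ is largest. There are at most $H$ pairs of atoms, so some $\theta$ satisfies
\begin{equation}\label{eq:theta}
\|E(x)-E(y)\|_\infty\leq2|\ip\theta{E(x)-E(y)}|\qquad(x\in\supp\nu_X,\ y\in\supp\nu_Y).
\end{equation}

Form the functions \eqref{eq:fl} with these $m$ and $\theta$, so that $f_j=\ip\theta{E\circ\pi}$. For $l\leq j$, let $\chi$ and $\Delta$ be the functions attached to $(\xi_1,\dots,\xi_l)$, $m$, the first $2l$ entries of $\theta$, and an allowed level $\alpha$. We have $|\xi_l|\chi(X)=1$ and $0\leq1-|\xi_l|\chi(Y)\leq|\xi_l|\delta$. Hence
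$$|\Delta(X)-\Delta(Y)|\leq\delta+|\xi_l|\,\delta\,\Delta(Y)\leq5H\delta.$$
Summing over $l$ telescopes to
\begin{equation}\label{eq:levels}
|Q_\alpha(f_j,X)-Q_\alpha(f_j,Y)|\leq5dH\delta.
\end{equation}

Order the atoms of $\nu_X$ and of $\nu_Y$ by the value of $\ip\theta E$, and couple the two measures monotonically, parametrized by $\alpha\in(0,1)$. The coupled pair is constant between consecutive multiples of $1/(n_Xn_Y)$. Each such open interval contains a multiple of $1/(2H)$. By \eqref{eq:theta} and \eqref{eq:levels}, every coupled pair satisfies $\|E(x)-E(y)\|_\infty\leq\beta$, where $\beta=10dH\delta$.

Comparing chords with arcs gives $\dist(\ip{\xi_l}{x-y},m\Z)\leq m\beta|\xi_l|$ for $l\leq j$. The basis of $W$ dual to $\xi_1,\dots,\xi_j$ is $\pi v_1,\dots,\pi v_j$. So the distance between $x$ and $y$ in $W/\Gamma$ is at most $\sum_lm\beta|\xi_l||v_l|\leq dDm_0\beta$. Lift the coupling periodically to $W$. Lemma \ref{lem:smear} then gives
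$$d_B(X,Y)\leq2dD/T+dDm_0\beta,$$
which is a polynomial multiple of $\delta$.
\end{proof}

\subsection{Theorem \ref{theo:motif} for $\EB$}

We remove first the rotations and then the translations.

\begin{proof}[Proof of the upper bound for $\EB$]
Let $d_O(X,Y)=\inf_{g\in O(d)}d_B(X,gY)$. Composing Proposition \ref{prop:sparse} with Lemma \ref{lem:quotient} gives a map $\bar F$ from $\PN$ to finitely supported vectors, and a polynomial quantity $K_1$, such that
$$K_1^{-1}d_O(X,Y)\leq\|\bar F(X)-\bar F(Y)\|_2\leq K_1d_O(X,Y).$$

The set $A(X)=\{\bar F(X-x)\mid x\in X\}$ has at most $N$ elements and depends only on the isometry class of $X$. If a bijection $X\to\psi Y$ has displacement at most $t$ and sends $x$ to $y$, then $d_B(X-x,\psi Y-y)\leq2t$. Therefore:
\begin{enumerate}
\item[(i)] every point of $A(X)$ is within $2K_1\EB(X,Y)$ of $A(Y)$, and conversely;
\item[(ii)] $\|v-w\|_2\geq K_1^{-1}\EB(X,Y)$ for all $v\in A(X)$ and $w\in A(Y)$, because $d_O\geq\EB$.
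\end{enumerate}

Let $\omega$ have independent standard Gaussian coordinates. As in max filtering \cite{CIMP}, define
$$\Phi(X)=\max_{v\in A(X)}\ip\omega v,$$
an element of the Hilbert space of square-integrable random variables.

By (i), $|\Phi(X)-\Phi(Y)|$ is at most the largest of $2N$ variables $|\ip\omega{v-w}|$ with $\|v-w\|_2\leq2K_1\EB(X,Y)$. Its $L_2$-norm is thus at most $2\sqrt{2N}K_1\EB(X,Y)$.

On the other hand, $|\Phi(X)-\Phi(Y)|\geq\min_{v,w}|\ip\omega{v-w}|$, where the minimum is over at most $N^2$ pairs. We have $\Pr(|\ip\omega z|<\epsilon\|z\|_2)\leq\epsilon$. By (ii), the minimum is at least $\EB(X,Y)/(2N^2K_1)$ with probability at least $1/2$. So $\Phi$ has polynomial distortion.
\end{proof}

\subsection{Dependence on the motif}

The following lemma gives the lower bound of Theorem \ref{theo:sharp}. Applied to a lattice, with $r=0$ and $R=\infty$, it also gives that of Theorem \ref{theo:motif}.

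\begin{lemma}\label{lem:cube}
Suppose that some set in $\PPS_r^R(\R^d,\kappa)$ has a motif of $n_0$ points, and let $n$ be a multiple of $n_0$. Then $c_2(\PPS_r^R(\R^d,\kappa;n),d_*)\geq\frac12\sqrt{n-1}$.
\end{lemma}
\begin{proof}
Pass to a sublattice $\Lambda$, so that the motif is $p_0,\dots,p_{n-1}$. Small perturbations of the motif preserve the strict bounds on the radii. After a generic one, for each $j\geq1$ the length $\ell_j=|p_j-p_0|$ equals $|p_k-p_l+\lambda|$, with $\lambda\in\Lambda$, only when $\lambda=0$ and $\{k,l\}=\{0,j\}$. Choose a small $\epsilon$ such that every other distance in the set differs from $\ell_j$ by more than $10\epsilon$, for every $j$.

For $a\in[0,\epsilon]^{n-1}$, define $X_a$ by moving each $p_j$, $j\geq1$, directly away from $p_0$ by $a_j$. Then $d_B(X_a,X_{a'})\leq\|a-a'\|_\infty$. The only distance in $X_{a'}$ within $5\epsilon$ of $\ell_j$ is $\ell_j+a_j'$. A matching of displacement $t\leq2\epsilon$ changes distances by at most $2t$. It follows that $\|a-a'\|_\infty\leq2\EB(X_a,X_{a'})$.

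An embedding of distortion $D'$ thus embeds a cube of $\ell_\infty^{n-1}$ with distortion $2D'$. By Rademacher's theorem for Hilbert-valued maps, its derivative at some point is a linear embedding with distortion at most $2D'$. Averaging over sign vectors gives $2D'\geq\sqrt{n-1}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{theo:sharp}]
In this proof constants depend on $d,\kappa,r,R$. Fix a smooth even function $\phi\geq0$ with integral $1$ and support in $B(0,r/4)$. Let
$$\hat X(\xi)=\lim_{T\to\infty}\frac1{\Vol B(0,T)}\sum_{x\in X\cap B(0,T)}e^{-2\pi i\ip\xi x}.$$
This function vanishes outside $L_X$. For smooth compactly supported $\psi$, Poisson summation gives $\mu_X*\psi(y)=\sum_\xi\hat X(\xi)\hat\psi(\xi)e^{2\pi i\ip\xi y}$. Define
$$F(X)=\big(\hat X(\xi)\,\hat\phi(\xi)/|\xi|\big)_{\xi\neq0}\in\ell_2(\R^d\setminus\{0\}).$$
Put $\delta=\|F(X)-F(Y)\|$ and $a=\hat X-\hat Y$. Note that $a(0)=0$.

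\emph{Step 1: $\delta\leq Cd_B(X,Y)$.} Let $f\colon X\to Y$ be a bijection of displacement at most $t$. Put $s=\max\{1,t\}$ and $\phi_s=s^{-d}\phi(\cdot/s)$. The vector field
$$J(y)=\sum_{x\in X}(f(x)-x)\int_0^1\phi_s\big(y-x-\tau(f(x)-x)\big)\,d\tau$$
has divergence $(\mu_X-\mu_Y)*\phi_s$. By the packing bound, at most $Cs^d$ terms are nonzero at any point, so $|J|\leq Ct$.

Test this identity against finite sums $g(y)=\sum_{\xi\neq0} c_\xi|\xi|^{-1}e^{-2\pi i\ip\xi y}$ with $\sum|c_\xi|^2=1$. Integrate by parts and average over large balls. The mean of $|\nabla g|$ is at most $2\pi$, so we obtain
$$\sum_{\xi\neq0}|a(\xi)\hat\phi(s\xi)|^2/|\xi|^2\leq Ct^2.$$
For $t\leq1$ this is the required bound. For $t>1$, write $\hat\phi(\xi)=\hat\phi(\xi)\hat\phi(t\xi)+\hat\phi(\xi)(1-\hat\phi(t\xi))$. The first term is covered by the last display, as $|\hat\phi|\leq1$. For the second, use $|1-\hat\phi(t\xi)|\leq Ct|\xi|$ and the fact that $\sum|a\hat\phi|^2$ is the mean square of the uniformly bounded function $(\mu_X-\mu_Y)*\phi$.

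\emph{Step 2: a uniform estimate.} Fix a real, smooth, compactly supported $\psi$. The lattice $\Lambda_X$ has packing radius greater than $r$ and determinant at most $N/\kappa$. Poisson summation therefore gives $\sum_{\xi\in L_X}(1+|\xi|^2)|\hat\psi(\xi)|^2\leq C_\psi N$, and likewise for $Y$. The smooth real vector field
$$E_\psi(y)=\sum_{\xi\neq0}a(\xi)\hat\phi(\xi)\hat\psi(\xi)\frac{\xi}{2\pi i|\xi|^2}e^{2\pi i\ip\xi y}$$
has divergence $(\mu_X-\mu_Y)*\phi*\psi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:field}
|E_\psi|+|\dv E_\psi|\leq C_\psi\sqrt N\,\delta.
\end{equation}

\emph{Step 3: large distances.} Take $\psi\geq0$ with integral $1$, positive on $B(0,R+r)$. By the covering bound, the densities $\rho_0=\mu_X*\phi*\psi$ and $\rho_1=\mu_Y*\phi*\psi$ are bounded below by a positive constant. The interpolation $\rho_\tau=(1-\tau)\rho_0+\tau\rho_1$ solves the continuity equation with the smooth bounded velocity $E_\psi/\rho_\tau$. The flow of this velocity carries $\rho_0$ to $\rho_1$ and moves points by at most $C\sqrt N\delta$. By Lemma \ref{lem:hall},
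\begin{equation}\label{eq:large}
d_B(X,Y)\leq C+C\sqrt N\,\delta.
\end{equation}

\emph{Step 4: small distances.} Take $\psi=\phi$, and let $\Theta=\phi*\phi$, which is supported in $B(0,r/2)$. By \eqref{eq:field}, $\|\mu_X*\Theta-\mu_Y*\Theta\|_\infty\leq\beta$, where $\beta=C_\phi\sqrt N\delta$. If $\beta\geq\Theta(0)$, then \eqref{eq:large} already gives $d_B(X,Y)\leq C\sqrt N\delta$.

Otherwise, each point of either set has exactly one point of the other set within $r/2$, and this defines a bijection. Let $x,y$ be a matched pair. On $B(x,r)$ the two convolutions equal $\Theta(\cdot-x)$ and $\Theta(\cdot-y)$, and this ball contains both supports. Hence
$$|x-y|=\Big|\int(z-x)\big(\Theta(z-x)-\Theta(z-y)\big)\,dz\Big|\leq C\beta.$$
So $d_B(X,Y)\leq C\sqrt N\delta$ in all cases.
\end{proof}

\section{Universality}\label{sec:universal}

\subsection{Slow deformations}

Fix $X_0=\Lambda_0+P_0\in\PPS_r^R(\R^d,\kappa)$. Theorem \ref{theo:universal} is unaffected by rotating and rescaling all the data. We may thus assume that $e_1$ is a primitive vector of $\Lambda_0^*$, so that the first coordinates of the vectors of $\Lambda_0$ form $\Z$. By Lemma \ref{lem:smear}, $\mu_{X_0}\sim_\rho\kappa\Vol$ for some $\rho$. Choose $\eta\in(0,1)$ with $(1-\eta)p(X_0)>r$ and $(1+\eta)c(X_0)<R$.

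Let $\mathcal U$ be the set of $\eta$-Lipschitz functions $\R\to\R$ that have a positive integer period. For $u\in\mathcal U$, put
$$\varphi_u(s)=s+u(s),\qquad\Phi_u(x)=x+u(x_1)e_1,\qquad X_u=\Phi_u(X_0).$$
The map $\Phi_u$ is a homeomorphism of $\R^d$ that changes distances by factors in $[1-\eta,1+\eta]$. Hence $X_u\in\PPS_r^R(\R^d,\kappa)$. Clearly $d_B(X_u,X_v)\leq\|u-v\|_\infty$. The next lemma provides lower bounds by counting points in slabs.

\begin{lemma}\label{lem:slabs}
Let $u,v\in\mathcal U$, let $\psi$ be an isometry with linear part $g$, and suppose $d_B(X_u,\psi X_v)<t$.
\begin{enumerate}
\item[(a)] If $ge_1=\sigma e_1$ with $\sigma=\pm1$, there are $a,a',b\in\R$ such that
$$|u(a+k)-\sigma v(a'+\sigma k)-b|\leq t\qquad\text{for all }k\in\Z.$$
\item[(b)] Otherwise, $|u(k)-u(k')|\leq2t+4\rho$ for all $k,k'\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a measure $\mu$ and a compact interval $J$, define the slab mass
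$$\nu_\mu(J)=\limsup_{T\to\infty}(2T)^{1-d}\mu(J\times[-T,T]^{d-1}).$$
If $\mu\sim_t\mu'$, then $\nu_\mu(J)\leq\nu_{\mu'}(J_t)$. The slab mass of $X_0$ is a $\Z$-periodic measure $\nu_0$ with finitely many atoms and total mass $\kappa$ per period. The slab mass of $X_u$ is its image under $\varphi_u$.

(a) Let $\nu_0'$ be the image of $\nu_0$ under $s\mapsto\sigma s$. The slab mass of $\psi X_v$ is the image of $\nu_0'$ under an increasing map $\varphi'(s)=s+\sigma v(\sigma s)+b_1$. For an atom $a$ of $\nu_0$, let $\beta(a)$ be the least atom of $\nu_0'$ with $\varphi'(\beta(a))\geq\varphi_u(a)-t$.

For an integer $k\geq0$ we have $\nu_0[a,a+k]>k\kappa$. So $\psi X_v$ has slab mass greater than $k\kappa$ in $[\varphi_u(a)-t,\varphi_u(a+k)+t]$. On the other hand, $\nu_0'[\beta(a),\beta(a)+k)=k\kappa$. It follows that
$$\varphi'(\beta(a)+k)\leq\varphi_u(a+k)+t.$$
The difference of the two sides is periodic in $k$, so this holds for all $k\in\Z$.

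The function $\beta(a)-a$ is periodic on the atoms. Choose $a$ to maximize it. Then $\beta(a)+k\geq\beta(a+k)$, and so
$$\varphi'(\beta(a)+k)\geq\varphi_u(a+k)-t.$$
The last two displays give (a), with $a'=\sigma\beta(a)$ and $b=\beta(a)+b_1-a$.

(b) Since $\Phi_v$ is $2$-Lipschitz, $\mu_{X_v}\sim_{2\rho}(\Phi_v)_*(\kappa\Vol)$. The latter measure has density $h(x_1)$, where $h$ is bounded and periodic with mean $\kappa$. After applying $\psi$, the density becomes $h(\ip x{ge_1}+\mathrm{const})$. As $ge_1\neq\pm e_1$, it has mean $\kappa$ on every hyperplane $x_1=s$. Its slab mass is therefore $\kappa$ times length. For integers $k<k'$ we get
$$(k'-k)\kappa\leq\nu_0[k,k']\leq\kappa\big(\varphi_u(k')-\varphi_u(k)+2t+4\rho\big).$$
This says $u(k)-u(k')\leq2t+4\rho$. By periodicity, the order of $k$ and $k'$ is irrelevant.
\end{proof}

We next construct functions that take prescribed values under every translation and reflection.

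\begin{lemma}\label{lem:signal}
Let $C=-C$ be a nonempty finite subset of $\R$. For every sufficiently large integer $q$, there is $w\in\mathcal U$ of period $q$ with the following property. For all $c\in C$, $\sigma=\pm1$ and $a,a'\in\R$, some $k\in\Z$ satisfies
$$w(a+k)=c,\qquad w(a'+\sigma k)=\sigma c.$$
\end{lemma}
\begin{proof}
Fix a positive integer $\ell\geq\diam(C)/\eta$. Cut the circle $\R/q\Z$ at integer points into arcs of length $\ell$ or $\ell+1$. Give the cut points independent uniform values in $C$, and interpolate linearly. The resulting function $w$ is in $\mathcal U$.

Fix $c$, $\sigma$ and $\tau\in\Z/q\Z$. For $k\in\Z/q\Z$, let $\mathcal E_k$ be the following event: both ends of the arc containing $[k,k+1]$ receive $c$, and both ends of the arc containing $\tau+\sigma[k,k+1]$ receive $\sigma c$. This event has probability at least $|C|^{-4}$ unless $\sigma=-1$ and the two arcs meet. The exception concerns $O(\ell)$ values of $k$.

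Each event shares a cut point with $O(\ell)$ others. We can therefore select $\Omega(q/\ell)$ independent events, each of probability at least $|C|^{-4}$. The probability that no $\mathcal E_k$ occurs is exponentially small in $q$. There are only $2q|C|$ triples $(c,\sigma,\tau)$. So for large $q$ there is a choice of $w$ such that, for every triple, some $\mathcal E_k$ occurs.

Given $a$ and $a'$, pick $\tau\in\Z$ with $a'\in\tau+\sigma[\lfloor a\rfloor,\lfloor a\rfloor+1]$. If $\mathcal E_k$ occurs for this triple, then $k-\lfloor a\rfloor$ is the required integer.
\end{proof}

\subsection{Proof of Theorem \ref{theo:universal}}

\begin{proposition}\label{prop:countable}
Let $\{z_0,z_1,\dots\}$ be a finite or countable metric space with distances $\varrho_{in}=\varrho(z_i,z_n)$. Suppose that each set $C_n=\{\pm(\varrho_{ni}-\varrho_{0i})\mid i\geq0\}$ is finite. Then there are $u_0,u_1,\ldots\in\mathcal U$ such that, for all $i$ and $n$,
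$$d_B(X_{u_n},X_{u_i})=\varrho_{in},\qquad\EB(X_{u_n},X_{u_i})\geq\min\{\varrho_{in},\ \varrho_{0n}-2\rho\}.$$
\end{proposition}
\begin{proof}
For $n\geq1$, let $w_n$ be given by Lemma \ref{lem:signal} for $C_n$, with periods $q_n$ that are distinct primes. Put $u_0=0$. Recursively, let $u_n(s)$ be the point of the interval
$$\Big[\max_{i<n}(u_i(s)-\varrho_{in}),\ \min_{i<n}(u_i(s)+\varrho_{in})\Big]$$
nearest to $w_n(s)$. By induction and the triangle inequality, this interval is nonempty and $\|u_n-u_i\|_\infty\leq\varrho_{in}$. Maxima and minima preserve $\mathcal U$, so $u_n\in\mathcal U$.

Let $f=\pm(\varrho(\cdot,z_i)-\varrho_{0i})$ for some $i$. It is $1$-Lipschitz, it vanishes at $z_0$, and $f(z_l)\in C_l$ for all $l$. If $w_l(s)=f(z_l)$ for $1\leq l\leq m$, then induction shows that $f(z_l)$ lies in the $l$th interval, so $u_l(s)=f(z_l)$ for $l\leq m$. The same applies to $-f$. By Lemma \ref{lem:signal} and the Chinese remainder theorem, for any $a,a',\sigma$ and $m$ there is $k\in\Z$ with
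\begin{equation}\label{eq:crt}
u_l(a+k)=f(z_l),\qquad u_l(a'+\sigma k)=\sigma f(z_l)\qquad(l\leq m).
\end{equation}

Suppose $d_B(X_{u_n},\psi X_{u_i})<t$. In case (a) of Lemma \ref{lem:slabs}, apply \eqref{eq:crt} with $m=\max\{i,n\}$ and both signs of $f$. The expression $u_n(a+k)-\sigma u_i(a'+\sigma k)$ then takes both values $\pm\varrho_{in}$. Hence $t\geq\varrho_{in}$. Taking $\psi$ to be the identity gives the formula for $d_B$.

In case (b), apply \eqref{eq:crt} with $a=0$ and the functions $f$ centered at $z_n$. Then $u_n$ takes both values $\pm\varrho_{0n}$ on $\Z$, and so $t\geq\varrho_{0n}-2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:universal}]
Let $M=\{z_1,z_2,\dots\}$ be either finite, or countable with all distances in $\epsilon\Z$ for some $\epsilon>0$. Adjoin a point $z_0$ with $\varrho_{0n}=\varrho_{1n}+h$ for $n\geq1$, where $h>2\rho$. Each $C_n$ is finite, because $|\varrho_{ni}-\varrho_{1i}|\leq\varrho_{1n}$. So Proposition \ref{prop:countable} applies.

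If $M$ is finite, take $h>2\rho+\diam M$. Then $z_n\mapsto X_{u_n}$ is isometric on $M$ for both distances, which proves (a).

In the countable case the map is isometric for $d_B$. Applying the proposition to both orders of $i,n\geq1$ gives
$$\EB(X_{u_n},X_{u_i})\geq\min\big\{\varrho_{in},\max\{\varrho_{1n},\varrho_{1i}\}\big\}\geq\tfrac12\varrho_{in}.$$
Now let $M$ be separable, and put $\epsilon=\varepsilon/3$. Equip a countable dense subset with the metric $\epsilon\lceil\varrho/\epsilon\rceil$, and send each point of $M$ to a point of this subset within $\epsilon$ of it. This changes distances by at most $\varepsilon$, and (b) follows from the countable case.
\end{proof}

\appendix

\section{On quotients of sparse vectors}\label{appendix}

The following lemma is a metric form of a classical fact: a simplicial action becomes regular after two barycentric subdivisions \cite[Chapter III]{Bre}.

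\begin{lemma}\label{lem:quotient}
Let a group $G$ act on a set $I$. There are a set $\bar I$ and a map $\Psi\colon\Sigma_K(I)\to\Sigma_K(\bar I)$ such that
$$\frac1{4K^2}\inf_{g\in G}\|v-gw\|_\infty\leq\|\Psi(v)-\Psi(w)\|_\infty\leq4\inf_{g\in G}\|v-gw\|_\infty.$$
\end{lemma}
\begin{proof}
For $v\in\Sigma_K(I)$ and a nonempty finite $S\subseteq I$, put
$$v'(S)=\max\Big\{0,\ \min_Sv-\sup_{I\setminus S}v\Big\},$$
where the empty supremum is $0$. The support of $v'$ consists of the nonempty sets $\{v>s\}$ with $s>0$. It is a chain of at most $K$ sets, and $v=\sum_Sv'(S)1_S$. Hence $v\mapsto v'$ is equivariant, and
$$\frac1{2K}\|v-w\|_\infty\leq\|v'-w'\|_\infty\leq2\|v-w\|_\infty.$$

Apply the operation again to obtain $v''$. Each $\mathcal C\in\supp v''$ is a subfamily of $\supp v'$, so it is a chain of finite sets. The support of $v''$ is itself a chain, so it meets each $G$-orbit at most once. Let $\bar I$ be the set of orbits, and define $\Psi(v)(G\mathcal C)=\max_gv''(g\mathcal C)$. This map is $G$-invariant and $4$-Lipschitz, which gives the upper bound.

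Let $\delta=\|\Psi(v)-\Psi(w)\|_\infty$. For the lower bound it suffices to find $g$ with $\|v''-(gw)''\|_\infty\leq\delta$. Call an orbit \emph{heavy} if $\Psi(v)$ or $\Psi(w)$ exceeds $\delta$ on it. On the other orbits the required inequality holds for every $g$. A heavy orbit contains exactly one element of $\supp v''$ and exactly one of $\supp w''$.

If there are heavy orbits, choose one whose elements have the largest cardinality. Replace $w$ by a translate $gw$ so that these two elements coincide, and call the common element $\mathcal C$. In any heavy orbit, the two elements $\mathcal D$ and $h\mathcal D$ are then subfamilies of $\mathcal C$. The members of the chain $\mathcal C$ have distinct cardinalities, and $h$ preserves cardinality. So $h\mathcal D=\mathcal D$. Thus the two supports agree on every heavy orbit, and $\|v''-w''\|_\infty\leq\delta$.
\end{proof}

\end{document}
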